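\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Cinf}{C^{\infty}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Complex absorbing potentials for many-body Stark Hamiltonians with Coulomb singularities and arbitrary charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
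\maketitle

\begin{abstract}
We justify the complex absorbing potential method for many-body Stark Hamiltonians whose interactions may be singular and are analytic only near infinity. For Coulomb systems with arbitrary masses, charges and constant field, we determine the limit of the spectrum in the whole complex plane. It consists of the resonances and of rays issuing from the thresholds of neutral cluster decompositions. The eigenvalue approaching a simple resonance has a complete asymptotic expansion. For potentials analytic in a strip, we also show that the known half plane of convergence cannot be enlarged in general.
\end{abstract}

\section{Introduction}
We study the spectrum of $P_\ve=P-i\ve Q(x)$ as $\ve\to+0$, where
\[
P=\sum_{j=1}^N\Bigl(-\frac{1}{2m_j}\Delta_j+V_j(x_j)+q_jx_j^1\Bigr)+\sum_{j<k}V_{jk}(x_j-x_k)
\]
acts on $L^2(\RR^{dN})$ and $Q$ is a positive definite quadratic form, for example $\sum_jx_j^2$. Here $x_j=(x_j^1,x_j')\in\RR\times\RR^{d-1}$, $m_j>0$ and $q_j\in\RR$. We write $V_\alpha$ for any of the $V_j$, $V_{jk}$. Throughout, $V_\alpha$ is real and locally integrable, and for every ball $B$ the function $1_B|V_\alpha|$ is form bounded relative to $-\Delta$ with bound zero. No other local regularity is required. At infinity we impose one of the following two conditions.

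\begin{asm}\label{A1}
For some $R_0,\delta_0>0$, each $V_\alpha$ extends holomorphically to $\{y\in\CC^d\mid|\RE y|>R_0,\ |\IM y|<\delta_0\}$, and $\partial V_\alpha\to0$ at infinity in this set. No nonempty set of particles has total charge zero.
\end{asm}

\begin{asm}\label{A2}
For some $R_0>0$ and $c_0>\tan(\pi/8)$, each $V_\alpha$ extends holomorphically to $\{y\in\CC^d\mid|\RE y|>R_0,\ |\IM y|<c_0|\RE y|\}$, and $V_\alpha\to0$ at infinity in this set. The charges are arbitrary.
\end{asm}

For $d\ge2$, finite sums $\sum_lZ_l|y-y_l|^{-1}$ satisfy the conditions on $V_\alpha$ in both assumptions, with any $\delta_0$.

We give $P_\ve$, $\ve\ge0$, the domain $\{u\in L^2\cap H^1_{\rm loc}\mid P_\ve u\in L^2\}$. Then $P$ is self-adjoint and $P_\ve$ has compact resolvent for $\ve>0$ (see Section~2). Let $R_+(z)=(z-P)^{-1}$ for $\IM z>0$. If all the operators $\chi R_+(z)\chi$, $\chi\in\Cinf_c$, continue meromorphically to a domain, their poles form the set $\Res(P)$ of resonances in that domain. The multiplicity is
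\[
m_z=\sup_\chi\rank\frac1{2\pi i}\oint_z\chi R_+(\zeta)\chi\,d\zeta ,
\]
and $p_z$ denotes the supremum over $\chi$ of the order of the pole at $z$.

\begin{thm}\label{T1}
Suppose Assumption~\ref{A1}. There is $q_*>0$, depending only on $d$, the masses and the charges, and equal to $\min_j|q_j|$ if all charges have the same sign, such that the following holds in $\{\IM z>-q_*\delta_0\}$.

The cutoff resolvents continue meromorphically, and the resonances are isolated and have finite multiplicities. For each $z$ in this region and each sufficiently small $\gamma>0$, the disc $\{|\zeta-z|\le\gamma\}$ contains exactly $m_z$ eigenvalues of $P_\ve$, counted algebraically, for all sufficiently small $\ve>0$.
\end{thm}

Neutral clusters are not accelerated by the field, and they create thresholds. To describe these, equip $X=\RR^{dN}$ with the inner product $x\cdot y=\sum_j2m_jx_j\cdot y_j$. Then
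\begin{equation}\label{general}
P=-\Delta+E\cdot x+\sum_\alpha V_\alpha(\pi_\alpha x),
\end{equation}
where $E\in X$, each $\pi_\alpha:X\to\RR^d$ is linear, $\pi_\alpha\pi_\alpha^*$ is a positive multiple of the identity, and $\bigcap_\alpha\ker\pi_\alpha=\{0\}$. Let $\{X_a\}$ be the family of all intersections of the $\ker\pi_\alpha$, including $X$. Write $x=x_a+x^a$ according to $X=X_a\oplus X^a$, where $X^a=X_a^\perp$. The subsystem
\[
P^a=-\Delta+E^a\cdot x^a+\sum_{\ker\pi_\alpha\supset X_a}V_\alpha(\pi_\alpha x^a)\quad\text{on }L^2(X^a)
\]
is again of the form \eqref{general}. We call $a$ \emph{neutral} if $X_a\ne\{0\}$ and $E_a=0$. This means that every cluster not attached to the origin has total charge zero. We set
\[
\Gamma=e^{-i\pi/4}[0,\infty),\qquad
\Sigma=\Sigma(P)=\bigcup_{a\text{ neutral}}\bigl(\Res(P^a)+\Gamma\bigr).
\]
The definition is recursive. If $X^a=\{0\}$, then $\Res(P^a)=\{0\}$. Otherwise it is the set of resonances in $\CC\setminus\Sigma(P^a)$ given by the next theorem.

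\begin{thm}\label{T2}
Let $P$ be any operator of the form \eqref{general} satisfying Assumption~\ref{A2}.

\noindent{\rm(i)} The set $\CC\setminus\Sigma$ is open and connected and contains the upper half plane. The conclusions of Theorem~\ref{T1} hold in it.

\noindent{\rm(ii)} Every neighborhood of a point of $\Sigma$ contains an eigenvalue of $P_\ve$ for all sufficiently small $\ve>0$.

Consequently, in the whole complex plane,
\[
\lim_{\ve\to+0}\sigma(P_\ve)=\Res(P)\cup\Sigma .
\]
\end{thm}

For the electrons of an atom or a molecule with fixed nuclei in a nonzero field, $\Sigma$ is empty. The method therefore finds every resonance in $\CC$ and has no other limit points. The case $E=0$ of Theorem~\ref{T2} covers atoms and molecules without a field.

We also obtain the rate of convergence.

\begin{thm}\label{T3}
Let $z$ be a resonance as in Theorem~\ref{T1} or Theorem~\ref{T2}\,{\rm(i)}. The eigenvalues of $P_\ve$ near $z$ are those of an $m_z\times m_z$ matrix which is a $\Cinf$ function of $\ve\in[0,\ve_0]$, and they equal $z+O(\ve^{1/p_z})$. In particular, if $m_z=1$, the eigenvalue $z(\ve)$ is smooth up to $\ve=0$, and for every $l\ge0$
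\begin{equation}\label{correction}
\sum_{k=0}^l\frac{(-\ve)^k}{k!}z^{(k)}(\ve)=z+O(\ve^{l+1}).
\end{equation}
\end{thm}

The depth of the half plane in Theorem~\ref{T1} cannot be improved in general.

\begin{thm}\label{T4}
Let $d=N=1$, $m_1=1/2$ and $q_1=1$. For each $\delta_0>0$ there are a smooth $V_1$ satisfying Assumption~\ref{A1} and $\chi\in\Cinf_c$ such that $\chi R_+(z)\chi$ has no meromorphic continuation to $\{\IM z>-\delta\}$ for any $\delta>\delta_0$.
\end{thm}

\begin{remark}
For charges of both signs, we do not claim that our $q_*$ is optimal. Its value is irrelevant for Coulomb potentials, since $\delta_0$ is then arbitrary.
\end{remark}

Complex absorbing potentials originate in chemistry \cite{RM}, \cite{SeMi}, and \eqref{correction} justifies the correction scheme of Riss and Meyer \cite{RM}. Zworski \cite{Z} proved convergence for compactly supported potentials. Further one-body results are in \cite{KN}, \cite{X1}, \cite{X2}, \cite{X3}, and the one-body Stark problem with local singularities is treated in \cite{K2}. For Pollicott--Ruelle resonances, convergence and smooth dependence on the viscosity are due to Dyatlov and Zworski \cite{DZ}.

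The closest work, and the only many-body convergence theorem we know, is Kameoka's \cite{K3}. It gives Theorem~\ref{T1} when all charges are positive, all potentials are smooth, and the pair potentials are bounded and analytic in $\{|\IM y|<\min(\delta_0,c|\RE y|)\}$. This excludes Coulomb interactions, as well as nonzero compactly supported pair potentials. Neutral clusters and the rate of convergence are not considered there.

Many-body Stark resonances themselves go back to Herbst and Simon \cite{HeSi}, Sigal \cite{Si} and Wang \cite{W}. The distortion of \cite{K3} applies the gradient of a convex function, introduced in \cite{K1}, to each particle separately. We use instead vector fields on the whole configuration space which freeze the relative position of nearby particles. This idea comes from the work of Graf \cite{Gr} and Yafaev \cite{Y} on scattering, and G\'erard \cite{Ge} used it to define resonances without a field. Here the vector fields must also control the Stark term and the absorbing term, uniformly in $\ve$.

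Section~2 constructs the distortions. Section~3 deduces Theorems~\ref{T1}, \ref{T2}\,(i) and \ref{T3} from an estimate at infinity, which is proved in Section~4. Sections~5 and 6 contain the proofs of Theorem~\ref{T2}\,(ii) and Theorem~\ref{T4}.

\section{Complex distortion}
We work with the form \eqref{general} and put $n=\dim X$, $\jx=(1+|x|^2)^{1/2}$, $(u,w)=\int\bar uw$ and $\langle u,w\rangle=\int uw$. The space $\Cinf_b$ consists of smooth functions bounded with all their derivatives. We write $\chi^M=\chi^1(\cdot/M)$, where $\chi^1\in\Cinf_c(X;[0,1])$ equals $1$ on the unit ball. We set $\omega=e^{3\pi i/8}$ and
\[
t=0\ \text{ under Assumption~\ref{A1}},\qquad t=\tan(\pi/8)\ \text{ under Assumption~\ref{A2}}.
\]

\subsection{The distorted operators}
For a real vector field $v$, let $\Phi_\theta(x)=x+\theta v(x)$, $A_\theta=({}^t\Phi_\theta'\Phi_\theta')^{-1}$ and $J_\theta=(\det\Phi'_\theta)^{1/2}$, with $J_0=1$. We call $v$ \emph{admissible} if the following hold.
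\begin{itemize}
\item[(a)] $v-tx\in\Cinf_b$ and $\|v'\|\le1/2$.
\item[(b)] $\pi_\alpha v(x)=0$ for $|\pi_\alpha x|\le2R_0$. Moreover $\sup|\pi_\alpha v|<\delta_0$ under Assumption~\ref{A1}, and $\sup|\pi_\alpha v(x)|/|\pi_\alpha x|<c_0$ under Assumption~\ref{A2}.
\item[(c)] $\RE(\omega A_\theta)\ge c>0$ for all $x$ and all $\theta$ in the segment $[0,i]$.
\end{itemize}
By (a) and (b), $v(0)=0$ and $|\pi_\alpha v(x)|\le|\pi_\alpha x|/2$. Let $\Theta$ be a small convex complex neighborhood of $[0,i]$. For $\theta\in\Theta$ we can then define
\[
V^s=\sum_\alpha1_{\{|\pi_\alpha x|\le2R_0\}}V_\alpha(\pi_\alpha x),\qquad
V^r_\theta=\sum_\alpha1_{\{|\pi_\alpha x|>2R_0\}}V_\alpha(\pi_\alpha\Phi_\theta(x)).
\]
The function $V^s$ is real, and $|V^s|$ has form bound zero. The function $V^r_\theta$ is holomorphic in $\theta$, locally bounded and $o(|x|)$ at infinity. It is bounded under Assumption~\ref{A2}. For $0\le\ve\le1$ we set
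\[
P_{\ve,\theta}=-\nabla\cdot A_\theta\nabla+r_\theta+E\cdot\Phi_\theta+V^s+V_\theta^r-i\ve Q(\Phi_\theta),
\qquad r_\theta=J_\theta^{-1}\nabla\cdot(A_\theta\nabla J_\theta),
\]
with domain $\{u\in L^2\cap H^1_{\rm loc}\mid P_{\ve,\theta}u\in L^2\}$. For real $\theta\in\Theta$ this is $U_\theta P_\ve U_\theta^{-1}$, where $U_\theta u=J_\theta\,u\circ\Phi_\theta$ is unitary. We abbreviate
\[
T_\ve=P_{\ve,i}.
\]

\begin{lemma}\label{L-local}
For real $\phi\in\Cinf_c$ and $u\in D(P_{\ve,\theta})$,
\begin{equation}\label{local}
\|\phi\nabla u\|^2+\ve\||x|\phi u\|^2\le C\bigl(\|\phi P_{\ve,\theta}u\|^2+\|\jx^{1/2}\phi u\|^2+\|u\nabla\phi\|^2\bigr),
\end{equation}
with $C$ independent of $\phi$, $\ve$ and $\theta$. Under Assumption~\ref{A2} and for $\theta=i$, the factor $\jx^{1/2}$ can be omitted, and
\begin{equation}\label{accretive}
\RE\omega(u,T_\ve u)\ge c\|\nabla u\|^2+c\ve\||x|u\|^2-C\|u\|^2,\qquad u\in D(T_\ve).
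\end{equation}
\end{lemma}

\begin{proof}
We have $Q(\Phi_\theta)=(1+\theta t)^2Q(x)+O(\jx)$, and $-i\omega(1+\theta t)^2$ has argument in $[-\pi/8,\pi/8]$ for $\theta\in[0,i]$. Hence $\RE(-i\omega Q(\Phi_\theta))\ge c|x|^2-C$ on $\Theta$. Now integrate by parts in $\RE\omega(\phi^2u,P_{\ve,\theta}u)$, and use (c) and the form bound for $V^s$. The other potentials are $O(\jx)$, which gives \eqref{local}.

Under Assumption~\ref{A2}, the number $\omega(1+it)$ is purely imaginary, so $\RE(\omega E\cdot\Phi_i)$ is bounded. This removes the factor $\jx^{1/2}$. The same computation with $\phi=\chi^M$, $M\to\infty$, gives \eqref{accretive}.
\end{proof}

Taking $\phi=\jx^{-1/2}\chi^M$ and letting $M\to\infty$, we obtain
\begin{equation}\label{gradient}
\|\jx^{-1/2}\nabla u\|+\sup_{M\ge1}M^{1/2}\|[P_{\ve,\theta},\chi^M]u\|\le C(\|P_{\ve,\theta}u\|+\|u\|).
\end{equation}
Thus $P_{\ve,\theta}$ is closed and $\chi^Mu\to u$ in the graph norm. It follows that $P_{\ve,\theta}$ is symmetric for the bilinear pairing $\langle\cdot,\cdot\rangle$.

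Let $\mathcal G$ be the span of the Gaussians $e^{-\lambda(x-\zeta)^2}$ with $\lambda>0$ and $\zeta\in X+iX$. For $g\in\mathcal G$ put $g_v=J_i\,g\circ\Phi_i$.

\begin{lemma}\label{L-invariance}
For $\ve>0$, the operators $T_\ve$ and $P_\ve$ have compact resolvents and the same eigenvalues, with the same algebraic multiplicities. If $g,h\in\mathcal G$, and if $\chi\in\Cinf_c$ and $v=0$ near $\supp\chi$, then
\begin{align}
\langle g_v,(z-T_\ve)^{-1}h_v\rangle&=\langle g,(z-P_\ve)^{-1}h\rangle,\label{gauss}\\
\chi(z-T_\ve)^{-1}\chi&=\chi(z-P_\ve)^{-1}\chi.\label{cutoff}
\end{align}
The operator $P$ is self-adjoint, and $(z-P_\ve)^{-1}\to R_+(z)$ weakly for $\IM z>0$.
\end{lemma}

\begin{proof}
Fix $\ve>0$. By \eqref{local}, $D(P_{\ve,\theta})\subset\mathcal Q:=H^1\cap D(|x|)$. The preceding proof shows that the form of $\omega(P_{\ve,\theta}-is)$ is bounded and coercive on $\mathcal Q$ for large $s$, uniformly in $\theta\in\Theta$. By the Lax--Milgram theorem, $K_\theta=(P_{\ve,\theta}-is)^{-1}:L^2\to\mathcal Q$ exists and is holomorphic in $\theta$.

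The embedding $\mathcal Q\subset L^2$ belongs to the Schatten class $\mathfrak S_{2n+1}$. Hence the regularized determinant $\det_{2n+1}(1-\mu K_\theta)$ is holomorphic in $\theta$. It is constant for real $\theta$, and so on all of $\Theta$. Its zeros are the reciprocals of the nonzero eigenvalues of $K_\theta$, with multiplicities (see \cite[Chapter~9]{S}). This proves the first assertion.

By (a), $J_\theta\,g\circ\Phi_\theta$ is a holomorphic $L^2$-valued function of $\theta$. Thus \eqref{gauss} and \eqref{cutoff} follow by continuation from real $\theta$ when $z=is$ with $s$ large, and then for all $z$ by meromorphy.

Finally, $\|(z-P_\ve)^{-1}\|\le1/\IM z$ for $\IM z>0$. By \eqref{gradient}, every weak limit point $u$ of $(z-P_\ve)^{-1}f$ lies in $D(P)$ and solves $(z-P)u=f$. Since $P$ is real and symmetric, it is self-adjoint, and $u=R_+(z)f$.
\end{proof}

The next lemma takes the place of unique continuation when we compare multiplicities. The Gaussian approximation in its proof is classical \cite{BT}, \cite{Hu}.

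\begin{lemma}\label{L-gauss}
Let $v,\tilde v$ be admissible, and let $u,w\in L^2$ satisfy $\langle g_v,u\rangle=\langle g_{\tilde v},w\rangle$ for all $g\in\mathcal G$. If $w=0$ on $\{|x|<4r\}$, then $u=0$ on $\{|x|<r\}$. In particular, $\{g_v\mid g\in\mathcal G\}$ is dense in $L^2$.
\end{lemma}

\begin{proof}
Take $g(y)=(\lambda/\pi)^{n/2}e^{-\lambda(y-x-iv(x))^2}$. By (a), $|g_v(y)|\le C\lambda^{n/2}e^{-3\lambda|x-y|^2/4}$. As a function of $x$, the pairing $\langle g_v,u\rangle$ tends to $J_i^{-1}u$ in $L^2$ when $\lambda\to\infty$. For $u\in\Cinf_c$ this is seen by substituting $y=x+\lambda^{-1/2}y'$, and the general case follows from Young's inequality.

If $|x|<r$ and $|y|\ge4r$, then $|y-x|\ge\frac34|y|$ and $|\tilde v(y)-v(x)|\le\frac58|y|$. Thus $|g_{\tilde v}(y)|\le C\lambda^{n/2}e^{-\lambda|y|^2/8}$ there, and $\langle g_{\tilde v},w\rangle\to0$. This proves the first claim. The case $w=0$ gives the density.
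\end{proof}

\subsection{The vector field under Assumption~\ref{A1}}
We begin with a variant of Yafaev's construction \cite{Y}.

\begin{lemma}\label{L-convex}
Let $K\subset X$ be compact and convex, and suppose that $G_0(x)=\max_{p\in K}p\cdot x$ satisfies $G_0(x_a)\le G_0(x)$ for all $a$ and $x$. For every $\eta>0$ there are $c>0$ and a convex function $G$, positively homogeneous of degree one, such that
\[
G_0(x)+\eta|x|\le G(x)\le G_0(x)+2\eta|x|,\qquad G(x)=G(x_b)\ \text{ if }|x^b|\le c|x|.
\]
\end{lemma}

\begin{proof}
For small $\beta>0$ let $e_a=\beta^{3^{\dim X_a}}$, $c=\min_ae_a$ and
\[
G(x)=\max_a\{G_0(x_a)+\eta(1+e_a)|x_a|\}.
\]
Only the last property needs proof. Let $|x|=1$ and $|x^b|\le c$, and let $a$ attain the maximum. It suffices to show that $X_a\subset X_b$.

Comparison with the term belonging to $X$ gives $(1+e_a)|x_a|\ge1$, so $|x^a|^2\le2e_a$. Suppose that $X_{a'}=X_a\cap X_b\ne X_a$. Then $|x^{a'}|\le C(|x^a|+|x^b|)\le C'e_a^{1/2}$. The term with index $a'$ is therefore at least $G_0(x)+\eta(1+e_{a'})-C''e_a^{1/2}$. The term with index $a$ is at most $G_0(x)+\eta(1+e_a)$. Since $e_a\le e_{a'}^3$, this is a contradiction for small $\beta$.
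\end{proof}

Let $w_0=\nabla(\max\{G,1\}*\varphi)$, where $\varphi\ge0$ is a mollifier with small support. Then $w_0\in\Cinf_b$, the matrix $w_0'$ is symmetric and nonnegative, and $w_0(x)\in X_b$ whenever $|x^b|$ is smaller than a fixed constant. Each $w_0(x)$ is an average of gradients of $G$ and of $0$. For large $|x|$, it is an average of vectors $p=\nabla G(y)$ at unit vectors $y=x/|x|+O(|x|^{-1})$. Every gradient $p=\nabla G(y)$ satisfies
\begin{equation}\label{subgradient}
\dist(p,K)\le2\eta,\qquad p\cdot y\ge G_0(y),
\end{equation}
because $p\cdot x\le G(x)$ for all $x$, with equality at $y$.

\begin{lemma}\label{L-strip}
There is $q_*$ as in Theorem~\ref{T1} with the following property. For $0<\delta<q_*\delta_0$ there are $w\in\Cinf_b(X;X)$ and $f\in\Cinf(X)$, with $C^{-1}\le\jx f\le C$ and $|\nabla f|\le Cf$, such that
\begin{itemize}
\item[\rm(i)] $w(x)\in X_b$ if $|x^b|\le c$, for some $c>0$, and $\sup|\pi_\alpha w|<\delta_0$;
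\item[\rm(ii)] $w'=B+B_1$, where $B={}^tB\ge0$ and $\|B_1\|\le f/8$;
\item[\rm(iii)] $-E\cdot w+fE\cdot x\ge\delta$ for large $|x|$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that the charges have the same sign. After a reflection they are positive. Put $q_*=\min q_j$. For small $\kappa>0$ take
\[
K=\{p\mid-1\le p_j^1\le0,\ |p_j'|\le\kappa|p_j^1|\text{ for all }j\},\qquad
G_0(x)=\sum_j2m_j(\kappa|x_j'|-x_j^1)_+ .
\]
The projection $x\mapsto x_a$ replaces each position by $0$ or by the center of mass of its cluster. So $G_0(x_a)\le G_0(x)$ by Jensen's inequality. Also $|\pi_\alpha p|\le1+2\kappa$ on $K$.

If $y\ne0$ and $E\cdot y\le0$, then $\kappa|y_j'|-y_j^1>0$ for some $j$. Any $p\in K$ with $p\cdot y=G_0(y)$ then has $p_j^1=-1$, and so $E\cdot p\le-q_*$. By compactness, the following holds for small $\eta$: if $|y|=1$, $E\cdot y\le2\eta$ and $p$ satisfies \eqref{subgradient}, then $E\cdot p\le-q_*+\kappa$. We may also assume $|\pi_\alpha w_0|\le1+3\kappa$.

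Choose a smooth $\psi\ge0$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[\eta,\infty)$, and let $f_0=\jx^{-1}\bigl(\kappa+M\psi(E\cdot x/\jx)\bigr)$. If $M$ is large, then
\[
-E\cdot w_0+f_0E\cdot x\ge q_*-\kappa(1+|E|)\quad\text{for large }|x|.
\]
The pair $(w,f)=\delta_0(1+4\kappa)^{-1}(w_0,f_0)$ has the required properties for small $\kappa$, with $B_1=0$.

In the general case we have $E_a\ne0$ whenever $X_a\ne\{0\}$. To a unit vector $y$ we associate $-E_a/|E_a|^2$, where $X_a$ is the smallest member of the family containing $y$. We also choose a neighborhood of $y$ in the sphere whose closure misses every $X_b\not\ni y$. Patch these vectors by a finite partition of unity, extend homogeneously of degree zero, and cut off near the origin. This gives $w_1\in\Cinf_b$ such that $w_1(x)\in X_b$ for small $|x^b|$, $-E\cdot w_1=1$ for large $|x|$, and $\|w_1'\|\le M/(8\jx)$ for some $M$.

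Now let $K$ be the unit ball. For $|y|=1$, \eqref{subgradient} gives $|p-y|^2\le(1+2\eta)^2-1$. Hence for small $\eta$ the pair $w=w_1+Mw_0$, $f=M/\jx$ satisfies (ii), and for large $|x|$
\[
-E\cdot w+fE\cdot x=1+ME\cdot(x/\jx-w_0)\ge1/2 .
\]
It remains to put $q_*=(2\max_\alpha\sup|\pi_\alpha w|)^{-1}$ and to multiply $(w,f)$ by $2\delta$.
\end{proof}

Under Assumption~\ref{A1} we use $v(x)=w(x/R)$. For large $R$ it is admissible, because $A_\theta=1+O(R^{-1})$. It vanishes on $\{|x|\le cR\}$.

\subsection{The vector field under Assumption~\ref{A2}}
List the nonzero spaces $X^a$ as $X^{a_1},\dots,X^{a_\nu}$ in order of nondecreasing dimension. Take $C_0$ such that $|x^{a'}|\le C_0(|x^a|+|x^b|)$ whenever $X_{a'}=X_a\cap X_b$. Given $R,\eta>0$, choose successively numbers $\rho_k$ and smooth functions $s_k:[0,\infty)\to[0,1]$ with $|rs_k'(r)|\le\eta$ and
\[
s_k(r)=0\ \text{ for }r\le R+(2C_0+1)\sum_{j<k}\rho_j,\qquad s_k(r)=1\ \text{ for }r\ge\rho_k .
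\]
We define
\[
\Lambda_k(x)=x_{a_k}+s_k(|x^{a_k}|)x^{a_k},\qquad v=t\,\Lambda_\nu\circ\dots\circ\Lambda_1 .
\]

\begin{lemma}\label{L-sector}
We have $v(x)\in X_b$ for $|x^b|\le R$. For large $R$ and small $\eta$, the field $v$ is admissible.
\end{lemma}

\begin{proof}
The map $\Lambda_k-\mathrm{id}$ lies in $\Cinf_b$ and is bounded by $\rho_k$, so $v-tx\in\Cinf_b$. Fix $x$, and let $y_0=x$, $y_k=\Lambda_k(y_{k-1})$ and $\sigma_k=s_k(|y_{k-1}^{a_k}|)$. Let $S_k$ be the linear map equal to $1$ on $X_{a_k}$ and to $\sigma_k$ on $X^{a_k}$, and put $S=S_\nu\cdots S_1$. Then $v(x)=tSx$ and $v'(x)=tS+O(\eta)$.

Call $k$ active if $\sigma_k<1$. In that case $|x^{a_k}|\le\sum_{j\le k}\rho_j$. Suppose that $j<k$ are active and $X^{a_j}\not\subset X^{a_k}$. Then $X^{a_j}+X^{a_k}=X^{a_\mu}$ with $\mu>k$, and $|y_{\mu-1}^{a_\mu}|\le(2C_0+1)(\rho_1+\dots+\rho_{\mu-1})$. Hence $\sigma_\mu=0$.

Let $l$ be the last index with $\sigma_l=0$. If there is none, put $l=0$ and $X_{a_0}=X$. We have shown that $X^{a_j}\subset X^{a_k}$ for all active $j<k$ with $k\ge l$. So $S_l\cdots S_1$ is the orthogonal projection onto $X_{a_l}$, and the remaining factors commute with it and with each other. Thus $S$ is symmetric, $0\le S\le1$ and $\Ran S\subset X_{a_l}$.

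If $|x^{a_j}|\le R$, then $\sigma_j=0$. Hence $j\le l$ and $v(x)\in X_{a_l}\subset X_{a_j}$. Together with $\|v'\|\le t+O(\eta)<\min\{1/2,c_0\}$, this gives (a) and (b). Finally, $A_\theta=(1+\theta tS)^{-2}+O(\eta)$, and the eigenvalues of $\omega(1+\theta tS)^{-2}$ have arguments in $[\pi/8,3\pi/8]$ for $\theta\in[0,i]$. This gives (c).
\end{proof}

The maps $\Lambda_k$ with $X^{a_k}\subset X^a$ define a field $v^a$ of the same kind on $X^a$. Let $T^a$ be the corresponding distortion of $P^a$ with $\ve=0$. If $X^a=\{0\}$, this means $T^a=0$ on $\CC$. On $X$ we consider the differential expression and the function
\[
T_a=T^a-(1+it)^{-2}\Delta_{x_a}+(1+it)E_a\cdot x_a,\qquad \zeta(y)=-i(1+it)^2Q(y)\in\Gamma .
\]

Suppose that $\ve_k\to0$, that $\ve_k|y_k|^2$ is bounded, and that $|\pi_\alpha y_k|\to\infty$ whenever $\ker\pi_\alpha\not\supset X_a$. On a ball of fixed radius about $y_k$, with $k$ large, only indices $j$ with $X^{a_j}\subset X^a$ can be active. Thus $v(x)=tx_a+v^a(x^a)$ on this ball, and there
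\begin{equation}\label{limit}
T_{\ve_k}=T_a+\zeta(\ve_k^{1/2}y_k)+o(1),
\end{equation}
where $o(1)$ is multiplication by a function tending uniformly to zero.

\section{Complex absorbing potential method}
Under Assumption~\ref{A1}, we fix $0<\delta_1<\delta<q_*\delta_0$ and put $\Omega=\{\IM z>-\delta_1\}$.

Under Assumption~\ref{A2}, we put $\Omega=\CC\setminus\Sigma$. We prove Theorem~\ref{T2}\,(i), together with the equality $\sigma(T_0)\cap\Omega=\Res(P)$, by induction on $n$. So we may assume both for all $P^a$ with $X_a\ne\{0\}$. Put $\Sigma_a=\sigma(T^a)+\Gamma$ if $a$ is neutral, and $\Sigma_a=\emptyset$ otherwise. For neutral $a$, the set $\Sigma(P^a)$ is the union of $\Res(P^b)+\Gamma$ over the neutral $b$ with $X_b\supsetneq X_a$. The induction hypothesis therefore gives
\begin{equation}\label{sigma}
\Sigma=\bigcup_a\Sigma_a,\qquad\Sigma(P^a)\subset\bigcup_{X_b\supsetneq X_a}\Sigma_b\quad\text{for neutral }a .
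\end{equation}
Each $\sigma(T^a)$ is a closed subset of $\{\IM z\le0\}$, and hence so is $\Sigma$. If $z\notin\Sigma$, the ray $z-\Gamma$ avoids $\Sigma$ and enters the upper half plane. Thus $\Omega$ is open and connected.

In both cases $v$ is the field constructed in Section~2, with $R$ sufficiently large. The results of this section rest on the following estimate, proved in Section~4.

\begin{prop}\label{main}
For each $z\in\Omega$ there are $L,C,\ve_0>0$ such that
\begin{equation}\label{exterior}
\|u\|\le C\|(T_\ve-z)u\|
\end{equation}
for $0\le\ve\le\ve_0$ and all $u\in D(T_\ve)$ vanishing on $\{|x|<L\}$. Moreover, $T_0-is$ is injective for large $s>0$.
\end{prop}

We pass from this estimate to the eigenvalues by a compactness argument, in the spirit of Vock and Hunziker \cite{VH}.

\begin{lemma}\label{L-compact}
Let $0\le\ve_k\to0$ and $z_k\to z\in\Omega$. Suppose that $u_k\in D(T_{\ve_k})$ is bounded in $L^2$ and that $(T_{\ve_k}-z_k)u_k\to f$ in $L^2$. Then a subsequence of $u_k$ converges in $L^2$ to some $u\in D(T_0)$ with $(T_0-z)u=f$.
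\end{lemma}

\begin{proof}
By \eqref{gradient}, $u_k$ is bounded in $H^1_{\rm loc}$. By \eqref{exterior} and \eqref{gradient},
\[
\limsup_k\|(1-\chi^M)u_k\|\le C\|(1-\chi^M)f\|+CM^{-1/2}\qquad(M\ge L).
\]
Rellich's theorem gives a subsequence converging in $L^2$ and weakly in $H^1_{\rm loc}$. The equation passes to the limit in the sense of distributions.
\end{proof}

\begin{prop}\label{stability}
The spectrum of $T_0$ in $\Omega$ consists of isolated eigenvalues of finite algebraic multiplicity. On compact subsets of $\Omega\setminus\sigma(T_0)$, the resolvent of $T_\ve$ is uniformly bounded for small $\ve$ and converges strongly to that of $T_0$.

Let $z\in\Omega$, and let $\Pi_\ve$ be the Riesz projection of $T_\ve$ for a sufficiently small fixed circle about $z$. Then $\rank\Pi_\ve=\rank\Pi_0$ for small $\ve$.
\end{prop}

\begin{proof}
Lemma~\ref{L-compact} with $\ve_k=0$ shows that $T_0-z$ has closed range and finite dimensional kernel for $z\in\Omega$.

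Suppose that $T_0-z$ is injective. Arguing by contradiction with the lemma, we find $\|u\|\le C\|(T_\ve-\zeta)u\|$ for all $u\in D(T_\ve)$, small $\ve$, and $\zeta$ near $z$. For $\ve>0$ the resolvent is compact, so $T_\ve-\zeta$ is invertible. Applying the lemma to $(T_\ve-z)^{-1}f$, we see that $T_0-z$ is onto and that the resolvents converge strongly.

In particular $T_0-is$ is invertible for large $s$. The index of a semi-Fredholm family is constant on the connected set $\Omega$, so $T_0-z$ is Fredholm of index zero. Analytic Fredholm theory now gives the first assertion, and the second has just been proved.

Let $m=\rank\Pi_0$. Strong convergence gives $\rank\Pi_\ve\ge m$ for small $\ve$. Suppose that $\rank\Pi_{\ve_k}>m$ along a sequence $\ve_k\to0$. Schur triangularization gives orthonormal vectors $u_{k,1},\dots,u_{k,m+1}\in\Ran\Pi_{\ve_k}$ with
\[
T_{\ve_k}u_{k,j}=\sum_{l\le j}c_{k,lj}u_{k,l}.
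\]
The operators $T_\ve\Pi_\ve$ are uniformly bounded by their contour integral representation, so we may assume that the coefficients converge. We apply Lemma~\ref{L-compact} successively for $j=1,\dots,m+1$. The limits are $m+1$ orthonormal generalized eigenvectors of $T_0$, with eigenvalues in the closed disc. They lie in $\Ran\Pi_0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}\,{\rm(i)}]
By Lemma~\ref{L-invariance} and Proposition~\ref{stability}, the number of eigenvalues of $P_\ve$ near $z\in\Omega$ is $m=\rank\Pi_0$ for small $\ve$. In particular $m$ does not depend on $v$. Given $\chi$, take $R$ so large that $v=0$ near $\supp\chi$. Letting $\ve\to0$ in \eqref{cutoff}, we see that $\chi(z-T_0)^{-1}\chi$ continues $\chi R_+(z)\chi$ meromorphically to $\Omega$. Thus $m_z\le m$.

For the converse, fix $v$ and choose $r$ such that no nonzero element of the finite dimensional space $\Ran\Pi_0$ vanishes on $\{|x|<r\}$. Take $\chi=1$ on $\{|x|<4r\}$. Let $\tilde v$ be a second field from Section~2 which vanishes near $\supp\chi$, and let $\tilde\Pi_0$ be its Riesz projection. Letting $\ve\to0$ in \eqref{gauss} gives
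\[
\langle g_v,\Pi_0h_v\rangle=\langle g_{\tilde v},\tilde\Pi_0h_{\tilde v}\rangle\qquad(g,h\in\mathcal G).
\]
By density, each $w\in\Ran\tilde\Pi_0$ has the form $\tilde\Pi_0h_{\tilde v}$. If $\chi w=0$, then $\Pi_0h_v$ vanishes on $\{|x|<r\}$ by Lemma~\ref{L-gauss}, and so $\Pi_0h_v=0$. The displayed identity and density then give $w=0$.

Thus $\chi$ is injective on $\Ran\tilde\Pi_0$. By transposition, $\tilde\Pi_0\chi$ maps onto $\Ran\tilde\Pi_0$. Hence $\rank\chi\tilde\Pi_0\chi=m$, and $m_z=m$. This completes the induction under Assumption~\ref{A2}. Under Assumption~\ref{A1} we let $\delta_1\to q_*\delta_0$.
\end{proof}

\begin{remark}
For identical particles and symmetric $Q$, the eigenvalue count also holds in each symmetry class, for instance for fermions. Indeed, take $\chi$ symmetric in \eqref{cutoff}. By lower semicontinuity of the rank, each class contains at least as many eigenvalues near $z$ as resonances, and the totals agree.
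\end{remark}

\begin{proof}[Proof of Theorem~\ref{T3}]
We use the field $\tilde v$ of the last proof and drop the tilde. The injectivity and surjectivity shown there imply that the cutoff does not lower the order of the pole. Thus $(T_0-z)^{p_z}\Pi_0=0$. Put $\mathcal R_\ve=(\zeta-T_\ve)^{-1}$. The estimates below are uniform for $\zeta$ on a small circle about $z$ and for small $\ve\ge0$.

For $k\ge1$ and $L'\ge L\ge1$, let $\rho=(L^2+|x|^2)^k(1+|x|^2/L'^2)^{-k}$. This function is bounded, and $|\nabla\rho|+|\nabla^2\rho|\le C_k(L+|x|)^{-1}\rho$. By \eqref{gradient}, it preserves $D(T_\ve)$, and
\[
\|[T_\ve,\rho]u\|\le C_kL^{-1/2}\bigl(\|\jx^{-1/2}\nabla(\rho u)\|+\|\rho u\|\bigr)\le C'_kL^{-1/2}\|(\zeta-T_\ve)\rho u\| .
\]
For large $L$ we get $\|\rho u\|\le C\|\rho(\zeta-T_\ve)u\|$. Letting $L'\to\infty$, we find that $\mathcal R_\ve$ is uniformly bounded on $\jx^{-2k}L^2$ for every $k$.

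On the Fr\'echet space $\mathcal F=\bigcap_k\jx^{-k}L^2$ we have
\[
\mathcal R_\ve-\mathcal R_{\ve'}=-i(\ve-\ve')\mathcal R_\ve Q(\Phi_i)\mathcal R_{\ve'} .
\]
Hence for $f\in\mathcal F$ the function $\ve\mapsto\mathcal R_\ve f\in\mathcal F$ is smooth on $[0,\ve_0]$, with $l$-th derivative $l!\,\mathcal R_\ve(-iQ(\Phi_i)\mathcal R_\ve)^lf$.

Choose $f_j\in\mathcal F$ such that the $\Pi_0f_j$ form a basis of $\Ran\Pi_0$. For small $\ve$ the $\Pi_\ve f_j$ form a basis of $\Ran\Pi_\ve$. Both $\Pi_\ve f_j$ and $T_\ve\Pi_\ve f_j$ are smooth in $\ve$, by contour integration. So the matrix $M(\ve)$ of $T_\ve$ in this basis is smooth, and $(M(\ve)-z)^{p_z}=O(\ve)$. This gives the bound on the eigenvalues, and \eqref{correction} is Taylor's formula.
\end{proof}

\section{Proof of the main estimate}
By \eqref{gradient}, it is enough to prove the estimates for compactly supported $u$.

\subsection{The case of Assumption~\ref{A1}}
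Let $f_R(x)=R^{-1}f(x/R)$, with $f$ from Lemma~\ref{L-strip}. We estimate the real part of $(u,(i+f_R)(T_\ve-z)u)$.

For large $R$, property (ii) gives $\|A_i-(1+iB/R)^{-2}\|\le3\|B_1\|/R\le3f_R/8$, where $B$ and $B_1$ are evaluated at $x/R$. Also $\IM(1+iB/R)^{-2}\le0$ and $\RE A_i\ge7/8$. Therefore
\[
\RE\bigl((i+f_R)A_i\bigr)\ge f_R/2 .
\]
Integration by parts also produces the term $\int\bar u\,A_i\nabla u\cdot\nabla f_R$. Since $V^s$ is real, it contributes only $\int V^s|f_R^{1/2}u|^2$. Because $|\nabla f_R|\le Cf_R$, each of these two terms is bounded in absolute value by
\[
\frac14\int f_R|\nabla u|^2+C\int f_R|u|^2 .
\]
The absorbing term contributes the function $\ve\bigl(\RE Q(\Phi_i)+f_R\IM Q(\Phi_i)\bigr)$. This is at least $-C\ve$, since $v$ and $|x|f_R$ are bounded. Altogether,
\begin{equation}\label{positive}
\RE(u,(i+f_R)(T_\ve-z)u)\ge\int\bigl(\IM z+b_R-f_R|\RE z|-C\ve\bigr)|u|^2,
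\end{equation}
where
\[
b_R=-E\cdot v+f_RE\cdot x-\IM(r_i+V_i^r)+f_R\bigl(\RE(r_i+V^r_i)-C\bigr).
\]
The function $b_R$ is bounded. Taking $z=is$ with $s$ large proves the injectivity.

For large $|x|$, the first two terms of $b_R$ add up to at least $\delta$, by (iii). The last term tends to zero at infinity, because $V_i^r=o(|x|)$. We have $r_i=O(R^{-2})$. Since $\pi_\alpha v=0$ for $|\pi_\alpha x|\le c'R$, we also have
\[
|\IM V_i^r|\le\delta_0\sum_\alpha\sup_{|\RE y|\ge c'R,\ |\IM y|<\delta_0}|\partial V_\alpha(y)|,
\]
which tends to zero as $R\to\infty$. Thus $\liminf_{|x|\to\infty}b_R>\delta_1$ for large $R$. Now \eqref{positive} implies \eqref{exterior} for large $L$ and small $\ve_0$. \qed

\subsection{The case of Assumption~\ref{A2}}
The injectivity follows from \eqref{accretive}. To prove \eqref{exterior}, we first treat the limit operators in \eqref{limit}. The case $E_a\ne0$ below reflects Herbst's observation \cite{He} that the dilated free Stark Hamiltonian has empty spectrum.

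\begin{lemma}\label{L-cluster}
Let $X_a\ne\{0\}$ and $z\notin\Sigma_a$. There is $c_1>0$ such that $\|(T_a+\zeta-z)u\|\ge c_1\|u\|$ for all $\zeta\in\Gamma$ and all compactly supported $u\in H^1$ with $T_au\in L^2$.
\end{lemma}

\begin{proof}
Let $\hat u(\xi)\in D(T^a)$ be the Fourier transform in $x_a$. Note that $(1+it)^{-2}\xi^2\in\Gamma$.

If $E_a=0$, the claim follows from $\sup_{\zeta\in\Gamma}\|(T^a+\zeta-z)^{-1}\|<\infty$. This bound holds for bounded $\zeta$ because $z\notin\Sigma_a$, and for large $\zeta$ by \eqref{accretive}.

If $E_a\ne0$, then $\omega(1+it)E_a\cdot x_a$ becomes $-|1+it|E_a\cdot\nabla_\xi$. Take $\mu(\xi)=\exp(M\arctan(E_a\cdot\xi))$, which is bounded above and below by positive constants. By \eqref{accretive} for $T^a$ and an integration by parts in $\xi$,
\begin{multline*}
\RE\omega\bigl(\mu(D_{x_a})u,(T_a+\zeta-z)u\bigr)\\
\ge\int\mu(\xi)\Bigl(c\xi^2+\frac{M|E_a|^2}{2(1+(E_a\cdot\xi)^2)}-C-|z|\Bigr)\|\hat u(\xi)\|^2d\xi .
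\end{multline*}
For large $M$, the expression in parentheses is at least $1$ for all $\xi$.
\end{proof}

For $z\in\Omega$, the next lemma is \eqref{exterior}, by \eqref{sigma}. The general case is needed in Section~5.

\begin{lemma}\label{L-refined}
Let $z\in\CC$, and let $Z$ be the union of $\{0\}$ and all $X_a$ with $z\in\Sigma_a$. Then \eqref{exterior} holds, for some $L,C,\ve_0>0$, for all $u\in D(T_\ve)$ vanishing on $\{\dist(x,Z)<L\}$.
\end{lemma}

\begin{proof}
Otherwise there are $\ve_k\to0$ and compactly supported $u_k$ with $\|u_k\|=1$, $\dist(\supp u_k,Z)\to\infty$ and $(T_{\ve_k}-z)u_k\to0$. By \eqref{accretive}, $u_k$ is bounded in $H^1$. Choose $c_1$ so that Lemma~\ref{L-cluster} holds for all $X_a\not\subset Z$.

Take a real $\phi\in\Cinf_c$ with $\|\phi\|=1$, and set $\phi_y=\rho^{-n/2}\phi((\cdot-y)/\rho)$. Then
\[
\int\|\phi_yu_k\|^2dy=1,\qquad\int\|(T_{\ve_k}-z)\phi_yu_k\|^2dy\le o(1)+C\rho^{-2}.
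\]
Fix $\rho$ large. For large $k$ there is $y_k$ such that $\phi_{y_k}u_k\ne0$ and its normalization $w_k$ satisfies $\|(T_{\ve_k}-z)w_k\|\le c_1/2$. Then $\dist(y_k,Z)\to\infty$. Applying \eqref{accretive} to $w_k$ shows that $\ve_k|y_k|^2$ is bounded.

Pass to a subsequence along which each $|\pi_\alpha y_k|$ is bounded or tends to infinity. Let $X_a$ be the intersection of the $\ker\pi_\alpha$ for which it is bounded. Then $y_k^a$ is bounded, so $X_a\not\subset Z$. By \eqref{limit},
\[
\|(T_a+\zeta(\ve_k^{1/2}y_k)-z)w_k\|\le c_1/2+o(1).
\]
This contradicts Lemma~\ref{L-cluster}.
\end{proof}

This finishes the proof of Proposition~\ref{main}.

\section{Eigenvalues near the threshold rays}
We now prove Theorem~\ref{T2}\,(ii). Since $T_\ve$ is not normal, approximate eigenvectors do not by themselves give eigenvalues. We prove instead a Weyl law for the small singular values of $T_\ve-z$ and study the sum of their logarithms.

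The operators $T_\ve$ and $T^a$ are symmetric for $\langle\cdot,\cdot\rangle$ and have nonempty resolvent sets. So their adjoints are their complex conjugates. For an operator $B$ with this property, we consider the self-adjoint operator
\[
\DD(B)=\begin{pmatrix}0&B^*\\B&0\end{pmatrix}.
\]

Fix $z_0\in\Sigma$, and let $Z$ be the set associated with $z_0$ in Lemma~\ref{L-refined}. Let $l\ge1$ be the largest dimension of an $X_a$ with $z_0\in\Sigma_a$, and let $\mathcal A$ be the set of such $a$ with $\dim X_a=l$. For $a\in\mathcal A$, \eqref{sigma} shows that $z_0-\Gamma$ does not meet $\Sigma(P^a)$. Thus $T^a+\zeta-z_0$ is Fredholm for all $\zeta\in\Gamma$, and its inverse tends to zero as $\zeta\to\infty$.

By compactness and Lemma~\ref{L-refined}, we can choose $I=[-s_0,s_0]$ so that the following hold uniformly for $z$ in any sufficiently small open disc $U$ about $z_0$.
\begin{itemize}
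\item[(A)] For $a\in\mathcal A$ and $\zeta\in\Gamma$, the rank of $1_I(\DD(T^a+\zeta-z))$ is bounded, and it is zero for large $\zeta$. The set $\sigma(T^a)\cap(U-\Gamma)$ is finite.
\item[(B)] $\|\DD(T_\ve-z)u\|\ge2s_0\|u\|$ if $\ve$ is small and $u$ vanishes within a fixed distance $L_0$ of $Z$.
\end{itemize}

\begin{lemma}\label{L-weyl}
Let $\DD_\ve=\DD(T_\ve-z)$. Then $\rank1_I(\DD_\ve)\le C\ve^{-l/2}$ for $z\in U$ and small $\ve>0$. There are constants $c_a>0$ such that, for $z\in U$ and real $f\in\Cinf_c((-s_0,s_0))$,
\[
\lim_{\ve\to+0}\ve^{l/2}\tr f(\DD_\ve)=\sum_{a\in\mathcal A}c_a\int_0^\infty\tr f\bigl(\DD(T^a+e^{-i\pi/4}s-z)\bigr)s^{l-1}ds .
\]
\end{lemma}

\begin{proof}
The projection $\Pi=1_I(\DD_\ve)$ has finite rank $\nu_\ve$, since $T_\ve$ has compact resolvent. Fix a real $\phi\in\Cinf_c$ with $\|\phi\|=1$, and put $\phi_y=\phi(\cdot-y)$.

We first bound local traces. Let $\tilde\phi\in\Cinf_c$ equal $1$ near $\supp\phi$. Lemma~\ref{L-local} gives
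\begin{equation}\label{localD}
\|\phi_yu\|_{H^1}\le C(\|\tilde\phi_y\DD_\ve u\|+\|\tilde\phi_yu\|),
\end{equation}
uniformly in $y$, $\ve$ and $z$. We apply this on $\Ran\Pi$, where $\DD_\ve$ has norm at most $s_0$. The embedding of $H^1_0$ of a ball into $L^2$ is in $\mathfrak S_{n+1}$. H\"older's inequality for Schatten norms therefore gives $\|\phi_y\Pi\|_{\mathfrak S_p}\le C\|\tilde\phi_y\Pi\|_{\mathfrak S_{p'}}$ for $1/p=1/p'+1/(n+1)$. After $n+1$ steps with nested cutoffs, starting from the operator norm, we obtain
\begin{equation}\label{traceclass}
\|\phi_y\Pi\|_{\mathfrak S_1}\le C .
\end{equation}

Next let $W_L=\{y\mid\dist(y,Z)\le L,\ |y|\le L\ve^{-1/2}\}$, with $L$ large. Its volume is at most $C_L\ve^{-l/2}$. A normalized eigenvector $u\in\Ran\Pi$ satisfies $\|u\|_{H^1}+\ve^{1/2}\||x|u\|\le C$, by \eqref{accretive}. Multiply $u$ by a cutoff which vanishes within distance $L/4$ of $Z$, equals $1$ beyond distance $L/2$, and has derivatives $O(L^{-1})$. By (B), the product has norm $O(L^{-1})$. These two bounds give $\int_{X\setminus W_L}\|\phi_yu\|^2dy\le CL^{-2}$. Summing over an eigenbasis and using \eqref{traceclass}, we get
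\[
\nu_\ve=\int\tr(\phi_y\Pi\phi_y)dy\le C_L\ve^{-l/2}+CL^{-2}\nu_\ve .
\]
This proves the rank bound. It also shows that
\begin{equation}\label{tube}
\ve^{l/2}\tr f(\DD_\ve)=\ve^{l/2}\int_{W_L}\tr(\phi_yf(\DD_\ve)\phi_y)dy+O(L^{-2}).
\end{equation}

Up to sets of volume $o(\ve^{-l/2})$, the set $W_L$ is the disjoint union over $a\in\mathcal A$ of the tubes
\[
\{\ve^{-1/2}w+y'\mid w\in X_a,\ y'\in X^a,\ |w|\le L,\ |y'|\le L\}.
\]
Since $E_a=0$, we can realize $T_a$ by the Fourier transform in $x_a$ as the direct integral of $T^a+(1+it)^{-2}\xi^2$. By \eqref{accretive}, its domain is $\{u\in H^1\mid T_au\in L^2\}$, so the compactly supported elements form a core. For almost every $w$, we can apply \eqref{limit} at the points $\ve^{-1/2}w$. The translates of $\DD_\ve$ by $\ve^{-1/2}w$ thus converge on a core, and hence in the strong resolvent sense, to $\DD_w=\DD(T_a+\zeta(w)-z)$.

It follows that for $y=\ve^{-1/2}w+y'$ the translates of $\phi_yf(\DD_\ve)\phi_y$ converge strongly to $\phi_{y'}f(\DD_w)\phi_{y'}$. They are self-adjoint, and by \eqref{localD} they map the unit ball into a fixed compact set. So they converge in norm. Their $j$-th singular values are uniformly $O(j^{-2})$ by \eqref{traceclass}, so their traces converge too.

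We use dominated convergence in \eqref{tube} and then let $L\to\infty$. The limit is the sum over $a\in\mathcal A$ of
\begin{multline*}
\int_{X_a}\int_{X^a}\tr(\phi_{y'}f(\DD_w)\phi_{y'})\,dy'dw\\
=(2\pi)^{-l}\int_{X_a}\int_{X_a}\tr f\bigl(\DD(T^a+(1+it)^{-2}\xi^2+\zeta(w)-z)\bigr)d\xi\,dw ,
\end{multline*}
where the integrals converge absolutely by (A). Finally, $(1+it)^{-2}\xi^2+\zeta(w)=e^{-i\pi/4}s$, where $s$ is a positive definite quadratic form in the $2l$ variables $(w,\xi)$. Polar coordinates give the stated formula.
\end{proof}

Fix an even function $F\le0$, supported in $(-s_0,s_0)$ and smooth away from $0$, with $F(s)=\log|s|$ near $0$. For $T=T_\ve$ or $T=T^a$, put
\[
\psi_T(z)=\tr F(\DD(T-z))\le0 .
\]

\begin{lemma}\label{L-log}
Suppose that $\rank1_I(\DD(T-z))\le\nu$ on an open subset of $\CC\setminus\sigma(T)$. Then $\psi_T$ is smooth there and $|\Delta\psi_T|\le C\nu$, where $C$ depends only on $F$.
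\end{lemma}

\begin{proof}
Put $B=T-z$. Then $(B^*B)^{-1}$ is a smooth family of bounded operators, and $\psi_T=2\tr F((B^*B)^{1/2})$ involves only finitely many isolated eigenvalues. Since $sF'(s)=1$ near $0$, we can write $sF'(s)=g(s^2)$ with $g\in\Cinf_c(\RR)$. First order perturbation theory gives
\[
\partial_z\psi_T=-\tr\bigl(g(B^*B)B^{-1}\bigr).
\]
The factor $B^{-1}$ is holomorphic in $z$. For nonreal $\mu$,
\[
\bigl(\partial_{\bar z}(B^*B-\mu)^{-1}\bigr)B^{-1}=(B^*B-\mu)^{-1}(BB^*-\mu)^{-1},
\]
which has norm at most $|\IM\mu|^{-2}$. By the Helffer--Sj\"ostrand formula, the norm of $(\partial_{\bar z}g(B^*B))B^{-1}$ is bounded in terms of $g$ alone. Its rank is at most $4\nu$, because each real derivative of $g(B^*B)$ is a limit of operators of rank at most $2\nu$. Taking the trace proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}\,{\rm(ii)}]
Suppose that a small disc $U$ about $z_0$ contains no eigenvalue of $T_{\ve_k}$, for some sequence $\ve_k\to+0$. By the last two lemmas, the functions $\Psi_k=\ve_k^{l/2}\psi_{T_{\ve_k}}$ satisfy $\Psi_k\le0$ and $|\Delta\Psi_k|\le C$ in $U$.

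The set $\Sigma\cup\Res(P)$ is a countable union of rays and points. For $z\in U$ outside it, the operators $T_{\ve_k}-z$ with $k$ large and $T^a+\zeta-z$ with $\zeta\in\Gamma$ have uniformly bounded inverses. So we can modify $F$ near $0$ and apply Lemma~\ref{L-weyl}. For almost every $z\in U$ this gives
\[
\Psi_k(z)\to\Psi(z):=\sum_{a\in\mathcal A}c_a\int_0^\infty\psi_{T^a}(z-e^{-i\pi/4}s)s^{l-1}ds .
\]
Subtracting from $\Psi_k$ the Newtonian potential of $1_U\Delta\Psi_k$ and applying Harnack's inequality, we see that the $\Psi_k$ are locally uniformly bounded. Hence $\Psi_k\to\Psi$ as distributions, and $\Delta\Psi\in L^\infty(U)$.

On the other hand, by (A) and Lemma~\ref{L-log}, $\Delta\psi_{T^a}$ is bounded on $U-\Gamma$ outside the finitely many eigenvalues $\tau$ of $T^a$. We have $\psi_{T^a}\le0$, and $\psi_{T^a}\to-\infty$ at each $\tau$. B\^ocher's theorem shows that, as a distribution, $\Delta\psi_{T^a}$ is a bounded function plus $\sum_\tau b_\tau\delta_\tau$ with all $b_\tau>0$.

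So $\Delta\Psi$ is a bounded function plus a positive measure carried by finitely many rays $\tau+\Gamma$, with positive density at almost every point of these rays in $U$. One of the rays contains $z_0$, by the definition of $\mathcal A$. This contradicts $\Delta\Psi\in L^\infty(U)$.
\end{proof}

\section{Optimality of the half plane}
\begin{proof}[Proof of Theorem~\ref{T4}]
The example is a Stark analogue of the Wigner--von Neumann potential. In the variable $s=-x$, let $V$ be smooth and real, zero for $s\le0$, and
\[
V(s)=s^{-3/4}e^{-2\delta_0\sqrt s}\cos\bigl(\tfrac43s^{3/2}\bigr)\qquad(s\ge1).
\]
For $\RE s>1$ and $|\IM s|<\delta_0$ we have $|\IM\frac43s^{3/2}|\le2\delta_0\RE\sqrt s+O(1)$. Hence $V'=O(|s|^{-1/4})$ there, and Assumption~\ref{A1} holds.

The equation $Pu=zu$ reads $u''+(s+z)u=Vu$. For $V=0$ it has Airy solutions $e_\pm$, entire in $z$, with Wronskian $W(e_+,e_-)=-2i$ and
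\[
e_\pm(s,z)=s^{-1/4}e^{\pm i(\frac23s^{3/2}+z\sqrt s)}\bigl(1+O(s^{-1/2})\bigr)\qquad(s\to\infty).
\]
The error bound is locally uniform in $z$, so it also holds for the $z$-derivative of the error. Variation of constants gives $u=b_+e_++b_-e_-$ with $b_\pm'=\mp\frac i2Ve_\mp u$.

For $|\RE z|<1$ and $|\IM z|<\delta_0$, the coefficients of this system are uniformly $O(s^{-5/4})$. So there is a solution, holomorphic in $z$, with $(b_+,b_-)\to(1,0)$ uniformly as $s\to\infty$. If $\IM z>0$, then $b_-'=O(e^{-2\delta_0\sqrt s})$, and $u$ is the solution which is square integrable at $s=+\infty$. For $s\ge s_1$, with $s_1$ large, the quotient $h=b_-/b_+$ is bounded and holomorphic in $z$, and
\[
h(s,z)=-\frac i2\int_s^\infty V(e_++he_-)^2\,d\sigma .
\]

Now let $z=-i\delta_0+i\eta$ with $\eta\to+0$. Then
\[
\partial_z(Ve_+^2)=is^{-3/4}e^{-2\eta\sqrt s}\bigl(1+e^{\frac{8i}3s^{3/2}}\bigr)+O(s^{-5/4}).
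\]
An integration by parts shows that the oscillating term has a uniformly bounded integral. Therefore
\[
\partial_zh(s,z)=\frac12\int_s^\infty\sigma^{-3/4}e^{-2\eta\sqrt\sigma}d\sigma+O(1)+\int_s^\infty O(e^{-2\delta_0\sqrt\sigma})\,\partial_zh(\sigma,z)\,d\sigma .
\]
The number $M_\eta=\sup_{s\ge s_1}|\partial_zh|$ is finite by Cauchy's estimate. Fix $s_1$ so large that the last term is at most $M_\eta/4$ in absolute value. Since $\int_0^\infty\sigma^{-3/4}e^{-2\eta\sqrt\sigma}d\sigma=\sqrt{2\pi/\eta}$, we get $M_\eta\le\frac23\sqrt{2\pi/\eta}+O(1)$, and then
\[
|\partial_zh(s_1,z)|\ge\tfrac13\sqrt{2\pi/\eta}-O(1).
\]
Thus $h(s_1,\cdot)$ stays bounded while its derivative diverges. It has no meromorphic extension to a neighborhood of $-i\delta_0$.

Finally, choose $g\in\Cinf_c$ supported in $\{s<s_1-1\}$ such that $w=R_+(z)g$ does not vanish identically near $s_1$. For $\IM z>0$, the function $w$ is a multiple of $u$ there, so $h(s_1,z)=-W(w,e_+)/W(w,e_-)$ at $s=s_1$. Take $\chi=1$ near $\supp g\cup\{s_1\}$. If $\chi R_+\chi$ continued meromorphically to $\{\IM z>-\delta\}$ with $\delta>\delta_0$, the differential equation would give the same for the Cauchy data of $w$ at $s_1$. Then $h(s_1,\cdot)$ would continue as well, which is a contradiction.
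\end{proof}

\end{document}
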